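\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Generic absence of flat bands via the resolvent identity]{Generic absence of flat bands on periodic graphs via the resolvent identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a one-page proof of the theorem of Faust and Kachkovskiy that a generic potential on a connected periodic graph with fixed edge weights produces no flat bands.
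\end{abstract}
\maketitle

\section{Introduction}
A periodic Schr\"odinger-type operator on a graph may have eigenvalues, known as flat bands, even if the graph is connected. Faust and Kachkovskiy \cite{FK} proved that, whatever the edge weights are, this can only happen when the potential satisfies a non-trivial polynomial equation. The difficulty is that the weights are fixed and arbitrary, so that contributions of different paths in the graph can cancel one another.

The purpose of this note is to prove their theorem in full generality {\it without comparing any paths}. The argument rests on the formula for the derivative of an inverse matrix. All we need to know about cancellations is that degrees add when polynomials are multiplied.

\subsection{Periodic graphs and their operators}
We work under the hypotheses of \cite{FK}.
\begin{itemize}
\item[(p1)] The group $\Z^d$, $d\ge 1$, acts freely on a non-empty set $\mathcal V$. The action is written $x\mapsto x+\alpha$.
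\item[(p2)] The potential $\mathfrak v\colon\mathcal V\to\C$ and the weights $\mathfrak a\colon \mathcal V\times\mathcal V\to\C$ satisfy $\mathfrak v(x+\alpha)=\mathfrak v(x)$ and $\mathfrak a(x+\alpha,y+\alpha)=\mathfrak a(x,y)$.
\item[(p3)] We have $\mathfrak a(x,x)=0$, and $\mathfrak a(x,y)\ne0$ implies $\mathfrak a(y,x)\neq 0$ (weak symmetry). The pairs with non-zero weight are the edges of a graph $\Gamma$ on $\mathcal V$.
\item[(p4)] The number $N$ of orbits is finite, and each vertex of $\Gamma$ has finitely many neighbors.
\end{itemize}
These data define a bounded, not necessarily self-adjoint, operator on $\ell^2(\mathcal V)$:
$$
(H\psi)(x)=\mathfrak v(x)\psi(x)+\sum_{y\in\mathcal V}\mathfrak a(x,y)\psi(y).
$$

\subsection{The Floquet matrix and flat bands}
Select one vertex in each orbit and label these vertices $1,\ldots,N$. The potential is then a vector $V=(V_1,\ldots,V_N)\in\C^N$. For $z\in(\C\setminus\{0\})^d$, put
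\begin{equation}
\label{eq_b}
b_{ij}(z):=\sum_{\alpha\in\Z^d}\mathfrak a(i,j+\alpha)z^\alpha,\qquad B(z):=(b_{ij}(z))_{i,j=1}^N,\qquad h(z):=\diag(V)+B(z).
\end{equation}
By (p4), each $b_{ij}$ is a Laurent polynomial. A number $E\in\C$ is a {\it flat band} of $H$ if $\det(h(z)-E)=0$ for all $z$.

It is standard that the flat bands are exactly the eigenvalues of $H$; see \cite{Ku,SY}. Indeed, the transform $\widehat\psi_i(z)=\sum_n\psi(i+n)z^{-n}$ turns $H$ into multiplication by $h(z)$ on $\mathrm L^2(\T^d;\C^N)$. If $E$ is an eigenvalue, the Laurent polynomial $\det(h(z)-E)$ vanishes on a subset of the torus of positive measure, and hence identically. Conversely, if it vanishes identically, then $h(z)-E$ annihilates a non-zero vector of Laurent polynomials.

\subsection{The main result}
We will prove the following statement, which is \cite[Theorem 1.4]{FK}.
\begin{theorem}
\label{th_main}
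Let the graph $\Gamma$ and the weights $\mathfrak a$ satisfy {\rm (p1) -- (p4)}, and let $\Gamma$ be connected. Then there is a non-zero polynomial $R\in\C[V_1,\ldots,V_N]$ that vanishes at every $V\in\C^N$ for which $H$ has a flat band. In other words, all such potentials lie in a proper affine algebraic sub-variety of $\C^N$.
\end{theorem}
\begin{remark}
The set $\{R\ne0\}$ is open and dense in $\C^N$, and its real points are open and dense in $\R^N$. Thus the theorem also applies to generic real potentials.
\end{remark}
\begin{remark}
The proof uses less than connectedness and weak symmetry. A necessary and sufficient condition for the conclusion is given in Proposition \ref{prop_directed}.
\end{remark}

\subsection{Discussion and references}
Theorem \ref{th_main} was posed as a question by Sabri and Youssef \cite[Problem 2]{SY}. Faust and Liu treated the variant in which the weights are also generic, first for flat bands \cite{FL1} and then for irreducibility of the Bloch variety \cite{FL2}. The proof for fixed weights in \cite{FK} expands each eigenvalue of $h(z)$ into a Rayleigh--Schr\"odinger series. A term that cannot cancel is then found by an eight-step analysis of extremal loops, with a further argument for multiple edges.

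For symmetric weights, Li \cite{Li} has since classified the operators for which $\det(h(z)-E)$ is reducible for all $V$, and Theorem \ref{th_main} for such weights can be read off from the classification. That proof goes through the monodromy group of the eigenvalues. For generic absence of flat bands in the continuum, see the recent work of Fu and Huang \cite{FH}.

Several of our ingredients are known.
\begin{itemize}
\item Step 1 in Subsection \ref{ss_proof} is a form of the fact that $\det(\diag(t)+B)$ is an irreducible polynomial in $t$ when $B$ is an irreducible matrix; see Al Ahmadieh \cite{AA}. The closest precedent is \cite[Lemma 5.1]{Li}, where the variables are split between two factors in the same way. That lemma is followed there by the change of variables and the appeal to Gauss's lemma that we use in Lemma \ref{lemma_elim}.
\item The identities of Subsection \ref{ss_identities} are classical. With denominators cleared, they are used in the study of principal minors by Al Ahmadieh and Vinzant \cite{AV}.
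\item The outcome of Step 2 could also be deduced from a result of Lin and Sturmfels \cite[Section 2]{LS}: products of matrix entries along cycles are integral over the ring generated by the principal minors. Their proof is a combinatorial decomposition of unions of cycles.
\item Looking at the highest power of $z_1$ is the algebraic form of the complex quasimomentum method of Thomas \cite{Th}.
\end{itemize}
What appears to be new is the degree argument of Step 2, which replaces the combinatorics of both \cite{FK} and \cite{LS}, and the observation that these two steps suffice for Theorem \ref{th_main}. We do not use any result of the papers discussed above. Apart from linear algebra, the only tools are Gauss's lemma and B\'ezout's identity.

\subsection{Structure of the proof}
The potential and the energy enter $P=\det(h(z)-E)$ only through the differences $t_i=V_i-E$. In Section 2, we check that it is enough to exclude non-constant factors of $P$ that depend on $t$ alone. Such factors are excluded in Subsections \ref{ss_identities} and \ref{ss_proof} by differentiating the Green's function $G=(h(z)-E)^{-1}$ in $t$. First, if there were such a factor, then $P$ would not depend on $z$ at all. Second, the degrees of the entries of $G$ in $z_1$ would then obey a reverse triangle inequality, which fails along any path from a vertex to its translate by $(1,0,\ldots,0)$. The last two subsections contain an extension and examples, and are not part of the proof.

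\section{Reduction to a factorization problem}
\subsection{The setting}
Let $t=(t_1,\ldots,t_N)$ be independent variables, and define
$$
M:=\diag(t)+B(z),\qquad P(t,z):=\det M=\sum_{\alpha\in\Z^d}P_\alpha(t)z^\alpha .
$$
Only finitely many of the polynomials $P_\alpha\in\C[t]$ are non-zero. Note that $P$ has degree one in each $t_i$, and that its coefficient at $t_1\cdots t_N$ equals $1$. In particular, $P_0\neq 0$. Writing $V-E$ for $(V_1-E,\ldots,V_N-E)$, we see that $E$ is a flat band if and only if $P_\alpha(V-E)=0$ for all $\alpha$.

\subsection{Elimination of the energy}
\begin{lemma}
\label{lemma_elim}
If the polynomials $P_\alpha$ have no common non-constant divisor in $\C[t]$, then the conclusion of Theorem $\ref{th_main}$ holds.
\end{lemma}
\begin{proof}
They have no such divisor in $\C[t,E]$ either, since a divisor of $P_0$ cannot involve $E$. The substitution $t=V-E$ is an isomorphism of $\C[t,E]$ onto $\C[V,E]$, so the polynomials $P_\alpha(V-E)$ have no common non-constant divisor in $\C[V,E]$. By Gauss's lemma \cite[Chapter IV, \S 2]{La}, a common divisor of positive degree in $\C(V)[E]$ would give one in $\C[V][E]$. Hence their greatest common divisor in the principal ideal domain $\C(V)[E]$ is $1$. Clearing denominators in B\'ezout's identity, we obtain
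\begin{equation}
\label{eq_bezout}
\sum_\alpha Q_\alpha(V,E)\,P_\alpha(V-E)=R(V),\qquad Q_\alpha\in\C[V,E],\quad R\in\C[V]\setminus\{0\}.
\end{equation}
If $E$ is a flat band for the potential $V$, the left hand side vanishes.
\end{proof}

\section{Derivatives and degrees of the Green's function}
By Lemma \ref{lemma_elim}, Theorem \ref{th_main} follows from the next statement.
\begin{theorem}
\label{th_factor}
Under the hypotheses of Theorem $\ref{th_main}$, let $P=fg$, where $f\in\C[t]$ and $g\in\C[t,z_1^{\pm1},\ldots,z_d^{\pm1}]$. Then $f$ is constant.
\end{theorem}

\subsection{Identities for the Green's function}
\label{ss_identities}
Let $G:=M^{-1}$, a matrix of rational functions of $t$ and $z$, and let $\partial_j:=\partial/\partial t_j$. By Cramer's rule, $PG_{ij}$ is the cofactor of the entry $M_{ji}$. For $i=j$, this gives
\begin{equation}
\label{eq_diag}
G_{ii}=\partial_iP/P\neq 0.
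\end{equation}
The resolvent identity in its differential form, $\partial_jG=-G(\partial_jM)G$, reads
\begin{equation}
\label{eq_res}
\partial_jG_{ik}=-G_{ij}G_{jk}\qquad\text{for all } i,j,k.
\end{equation}
Finally, the entries of $B$ occur among the coefficients of $P$ and $PG_{ij}$, viewed as polynomials in $t$:
\begin{equation}
\label{eq_coef}
\begin{aligned}
b_{ii}&\ \text{ is the coefficient of $P$ at }\textstyle\prod_{k\ne i}t_k;\\
-b_{ij}&\ \text{ is the coefficient of $PG_{ij}$ at }\textstyle\prod_{k\ne i,j}t_k,\quad\text{for } i\ne j.
\end{aligned}
\end{equation}
Indeed, in the expansion of $\det M$ over permutations, only the identity contributes to the first coefficient, and only the transposition of $i$ and $j$ contributes to the second.

\subsection{Proof of Theorem \ref{th_factor}}
\label{ss_proof}
Assume that $f$ is not constant.

{\it 1. The determinant does not depend on $z$.} No entry of $G$ is zero. Indeed, $b_{ij}\ne0$ implies $G_{ij}\ne0$ by \eqref{eq_diag} and \eqref{eq_coef}, the relation $G_{ij}\ne0$ is transitive by \eqref{eq_res}, and $\Gamma$ is connected.

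Since $P$ has degree one in each of $t_1,\ldots,t_N$, each of these variables occurs in exactly one of the factors $f$, $g$. Let $t_i$ occur in $f$. Then $G_{ii}=\partial_if/f$ by \eqref{eq_diag}. For every $j$ we have
$$
\partial_j(\partial_if/f)=\partial_jG_{ii}=-G_{ij}G_{ji}\ne0,
$$
so $t_j$ also occurs in $f$. Thus $g$ depends only on $z$. Comparing the coefficients at $t_1\cdots t_N$ in $P=fg$, we find that $g$ is constant. Therefore $P\in\C[t]$.

{\it 2. The reverse triangle inequality.} By Step 1 and Cramer's rule, the entries of $G$ are Laurent polynomials in $z$ with coefficients in the field $\C(t)$. Let $\deg$ denote the highest exponent of $z_1$ in such a polynomial, with $\deg 0=-\infty$. It is additive on products. It is not increased by $\partial_j$, which acts only on the coefficients. Since $P\in\C[t]$, the identities \eqref{eq_diag}, \eqref{eq_res}, and \eqref{eq_coef} give, in turn,
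$$
\deg G_{ii}=0,\qquad \deg G_{ij}+\deg G_{jk}\le\deg G_{ik},\qquad \deg b_{ij}\le\deg G_{ij}\qquad\text{for all }i,j,k.
$$

Take any path $x_0,x_1,\ldots,x_m$ in $\Gamma$ with $x_m=x_0+(1,0,\ldots,0)$. Write $x_s=i_s+\gamma_s$ with $i_s\in\{1,\ldots,N\}$ and $\gamma_s\in\Z^d$, so that $i_m=i_0$. By \eqref{eq_b}, the monomial $z^{\gamma_s-\gamma_{s-1}}$ occurs in $b_{i_{s-1}i_s}$ with the non-zero coefficient $\mathfrak a(x_{s-1},x_s)$. The exponents of $z_1$ in these $m$ monomials add up to $1$. Hence
$$
1\le\sum_{s=1}^m\deg b_{i_{s-1}i_s}\le\sum_{s=1}^m\deg G_{i_{s-1}i_s}\le\deg G_{i_0i_0}=0.
$$
This contradiction proves Theorem \ref{th_factor}, and with it Theorem \ref{th_main}.\qed

\subsection{The case of directed or disconnected graphs}
The same argument gives an exact criterion when (p3) and connectedness are dropped. By a {\it directed path} we mean a sequence of vertices $x_0,\ldots,x_m$ with $\mathfrak a(x_{s-1},x_s)\ne0$ for all $s$.
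\begin{prop}
\label{prop_directed}
Assume only {\rm (p1)}, {\rm (p2)}, that $N<\infty$, and that each $\mathfrak a(x,\cdot)$ has finite support. If from every vertex $x$ there is a directed path to some translate $x+\alpha$ with $\alpha\ne0$, then the conclusion of Theorem $\ref{th_main}$ holds. Otherwise, $H$ has a flat band for every potential.
\end{prop}
\begin{proof}
Let $\mathcal G$ be the directed graph on $\{1,\ldots,N\}$ with an arrow $i\to j$ whenever $b_{ij}\ne0$. After a suitable ordering of its strongly connected components, $h(z)$ is block triangular. Thus $E$ is a flat band if and only if the determinant of one of the diagonal blocks of $h(z)-E$ vanishes identically.

In the first case, we run the above proof for each block. Step 1 needs only that the component is strongly connected. A directed path from $x$ to $x+\alpha$ projects to a closed walk in $\mathcal G$, which stays in one component. Step 2 applies to this path once $z_1$ is replaced by $z_r^{\pm1}$, with $r$ and the sign chosen so that $\pm\alpha_r>0$. Lemma \ref{lemma_elim} then gives a non-zero polynomial for each block, and we take $R$ to be their product.

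In the second case, some $i\in\{1,\ldots,N\}$ is not joined to any $i+\alpha$ with $\alpha\ne0$. The product of the entries of $B$ along any closed walk in $\mathcal G$ through $i$ is then a non-zero constant. Every closed walk in the component of $i$ can be inserted into a closed walk through $i$, so its product is a ratio of two such constants. Hence the characteristic polynomial of this block does not depend on $z$, and each of its roots is a flat band.
\end{proof}
Under (p3), the condition in the proposition says that all connected components of $\Gamma$ are infinite, and we recover \cite[Remark 1.6]{FK}.

\subsection{Two examples}
For the Lieb lattice, in the notation of \cite[Subsection 3.4]{FK},
$$
P=t_1t_2t_3-t_3(2+z_1+z_1^{-1})-t_2(2+z_2+z_2^{-1}).
$$
One can take \eqref{eq_bezout} to be $P_{(1,0)}(V-E)-P_{(0,1)}(V-E)=V_2-V_3$. If $V_2=V_3$, then $E=V_2$ is indeed a flat band, so the exceptional set in Theorem \ref{th_main} can be a hypersurface.

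Next, let $d=1$, $N=3$, $b_{12}=1+z$, $b_{21}=1+z^{-1}$, $b_{13}=1-z$, $b_{31}=1-z^{-1}$, and let the other entries of $B$ be zero. This is the diamond chain with magnetic flux $\pi$ \cite{VDMB}. The graph is connected, and
$$
P=t_1t_2t_3-2t_2-2t_3+(t_2-t_3)(z+z^{-1}).
$$
For $V_2=V_3$, all three bands are flat. Thus, for a single potential, independence of the determinant of $z$ does not contradict connectedness. Step 2 reaches a contradiction because it can differentiate in each $t_j$ separately.

\end{document}
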